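\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\bk}{\bar{\kappa}}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
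\newtheorem*{convention*}{Convention}

\numberwithin{equation}{section}

\title[On the cohomology ring of Torelli groups]{On the cohomology ring of Torelli groups: from a fixed disc to the closed manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Randal-Williams' presentation of the stable rational cohomology ring of the Torelli group of the closed manifold $\#^g S^n \times S^n$, for $2n \geq 6$. We deduce it by elementary algebra, with no loss of range, from the earlier presentation for the Torelli group relative to a disc.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note is a sequel to the paper \cite{RW} of Randal-Williams, whose main theorem we prove by a shorter route. Put $W_g := \#^g S^n \times S^n$, and let $\Tor^+(W_g) \leq \Diff^+(W_g)$ be its \emph{Torelli group}, the kernel of the action of the orientation-preserving diffeomorphisms on $H_n(W_g;\bZ)$. Fixing a disc or a point gives subgroups
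$$\Tor(W_g, D^{2n}) \leq \Tor^+(W_g, *) \leq \Tor^+(W_g),$$
and the arithmetic group $G'_g := \Diff^+(W_g)/\Tor^+(W_g)$ acts on the cohomology of all three classifying spaces.

For $2n \geq 6$, Kupers and Randal-Williams \cite{KRW, KRWAlg} found a presentation of the ring $H^*(B\Tor(W_g, D^{2n});\bQ)$ in a stable range. For the two larger groups their spectral sequence argument gave only the underlying $G'_g$-representations. The problem of finding the products was left open, and was solved in \cite{RW}.

To state the answer, let $H(g) := H^n(W_g;\bQ)$, with intersection form $\lambda(v,w) = \langle v \cdot w, [W_g]\rangle$, and choose bases $\{a_i\}$ and $\{a_i^\#\}$ with $\lambda(a_i^\#, a_j) = \delta_{ij}$. We assume that $g \geq 2$, so that the Euler characteristic $\chi = 2 + (-1)^n 2g$ is nonzero. Each $c \in H^*(B\SO(2n);\bQ) = \bQ[e, p_1, \ldots, p_{n-1}]$ has associated \emph{modified twisted Miller--Morita--Mumford classes}
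$$\bk_c : H(g)^{\otimes r} \lra H^{n(r-2)+|c|}(B\Tor^+(W_g);\bQ),$$
constructed in Section \ref{sec:Modified}. These maps are linear and $G'_g$-equivariant, and depend linearly on $c$. For $r=0$ we abbreviate $\bk_c(1)$ to $\bk_c$.

\begin{MainThm}[Randal-Williams]\label{thm:A}
Let $2n \geq 6$. In a range of degrees tending to infinity with $g$, the graded-commutative $\bQ$-algebra $H^*(B\Tor^+(W_g);\bQ)$ has the following presentation. The generators are the classes $\bk_c(v_1 \otimes \cdots \otimes v_r)$ of positive degree, linear in each $v_j$, where $r \geq 0$ and $c$ is a monomial in $e, p_1, \ldots, p_{n-1}$. The relations, for all monomials $x$, $y$ and tensors $v$, $w$, are
\begin{enumerate}[(i)]
\item $\bk_c(v_{\sigma(1)} \otimes \cdots \otimes v_{\sigma(r)}) = \sign(\sigma)^n \cdot \bk_c(v_1 \otimes \cdots \otimes v_r)$ for each permutation $\sigma$,
\item $\bk_e(v_1) = 0$ for $v_1 \in H(g)$,
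\item $\begin{aligned}[t]
\textstyle\sum_i \bk_x(v \otimes a_i) \cdot \bk_y(a_i^\# \otimes w) &= \bk_{xy}(v \otimes w) + \tfrac{1}{\chi^2}\bk_{e^2} \cdot \bk_x(v) \cdot \bk_y(w)\\
&\quad - \tfrac{1}{\chi}\bigl(\bk_{ex}(v) \cdot \bk_y(w) + \bk_x(v) \cdot \bk_{ey}(w)\bigr),
\end{aligned}$
\item $\sum_i \bk_x(v \otimes a_i \otimes a_i^\#) = \tfrac{\chi-2}{\chi}\bk_{ex}(v) + \tfrac{1}{\chi^2}\bk_{e^2} \cdot \bk_x(v)$,
\item $\bk_{\cL_k} = 0$ for each Hirzebruch class $\cL_k$.
\end{enumerate}
\end{MainThm}

A symbol of degree $\leq 0$ in these relations stands for the value of the corresponding class. Thus $\bk_e = \chi$, $\bk_1(v_1 \otimes v_2) = \lambda(v_1, v_2)$, and all other such symbols are zero. For instance, if $4j \leq n$ then (iii) includes the relation $\bk_{p_j y}(w) = \tfrac{1}{\chi}\bk_{e p_j} \cdot \bk_y(w)$, as in \cite[Definition 3.1 (v)]{RW}.

What we show, in Theorem \ref{thm:Transfer}, is that for any $n \geq 1$ and any single $g \geq 2$ this presentation is valid in degrees $\leq N$ as soon as the one for a fixed disc is. The argument also gives the ring $H^*(B\Tor^+(W_g, *);\bQ)$, and it applies to surfaces, as we explain in Section \ref{sec:Surfaces}.

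\subsection{Outline}

The proof in \cite{RW} carries out the programme of \cite{KRW} a second time. It computes the stable cohomology of $B\Diff^+(W_g)$ with coefficients in each $H(g)^{\otimes r}$ in terms of graphs, using Madsen--Tillmann spectra for auxiliary tangential structures and descent along a principal bundle. It then passes to the Torelli group using Borel's theorem and Schur--Weyl duality for Brauer categories, and finally extracts the presentation by invariant theory.

We replace these steps by a comparison of the two presentations. Let $R$ be the algebra presented in Theorem \ref{thm:A}, and $\pi : E \to B\Tor^+(W_g)$ be the universal $W_g$-bundle. In Section \ref{sec:Classes} we rewrite (iii) as the expansion of a class on $E$ in a Leray--Hirsch basis, and (iv) as the formula for the Euler class in that basis. In this form the relations allow us, in Section \ref{sec:Model}, to build from $R$ alone an algebra $S$ which imitates $H^*(E;\bQ)$. The main step is to show that, once the Euler and Pontrjagin classes are set to zero, $S$ is generated by elements satisfying the relations for a fixed disc. In Section \ref{sec:Torelli} we conclude that $S \to H^*(E;\bQ)$ is an isomorphism in a range, because in that range the target is free over $H^*(B\SO(2n);\bQ)$. The map from $R$ to $H^*(B\Tor^+(W_g);\bQ)$ is a retract of this one. No multiplicative extension problem arises, as these maps are ring homomorphisms from the outset.

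Beyond textbook algebraic topology we quote two results: the calculation for a fixed disc (Theorem \ref{thm:Disc}) and the family signature theorem. The first is deep and we do not reprove it. It is also the starting point of \cite{RW}, where its proof is needed, whereas we need only its statement. We use no result of \cite{RW}.

Several ideas are borrowed. The classes $\bk_c$, their relations, and the way they compare with the unmodified classes are from \cite[Section 2.2]{RW}, and for surfaces the classes go back to Kawazumi and Morita \cite{KM}. The fibration \eqref{eq:Frames} was used for the additive calculation in \cite[Section 7]{KRW}. The element $u$ below is the corrected cycle used by Petersen, Tavakol and Yin \cite[Section 2.3]{PTY} to make K\"unneth projectors orthogonal. The expression of the Euler class by dual bases is classical, and for Leray--Hirsch fibrations appears in work of Prigge \cite[Section 4.1]{Prigge}. Finally, we obtain $S$ by dividing out the radical of a pairing, as in the universal construction of topological field theories \cite{BHMV}.

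\section{Characteristic classes}\label{sec:Classes}

\begin{convention*}
Cohomology has rational coefficients, and \emph{algebra} means non-negatively graded, graded-commutative $\bQ$-algebra. Fibre integration and its algebraic analogues have even degree $-2n$, so they are linear on both sides without signs. Unless stated otherwise $n \geq 1$ is arbitrary.
\end{convention*}

Let $\cW := \bQ[e, p_1, \ldots, p_{n-1}]$, and let $\cV \subset \cW$ be generated by $e$ and those $p_j$ with $4j > n$. Freely adjoining $H(g)$ in degree $n$ gives algebras
$$F := \cW \otimes \mathrm{Sym}^*(H(g)[n]) \quad \supset \quad F_\cV := \cV \otimes \mathrm{Sym}^*(H(g)[n]).$$
A family of symbols $\mu_c(v_1 \otimes \cdots \otimes v_r)$ in an algebra $A$, multilinear and with the degrees and the symmetry (i) of Theorem \ref{thm:A}, is the same as a linear map $\mu : F \to A$ of degree $-2n$, given by $c v_1 \cdots v_r \mapsto \mu_c(v_1 \otimes \cdots \otimes v_r)$. Such a map vanishes in degrees $<2n$. We call it \emph{normalised} if in degree $2n$ it is given by evaluation on $W_g$. As $W_g$ is stably parallelisable, this means that $\mu(e) = \chi$, that $\mu(vw) = \lambda(v,w)$ for $v, w \in H(g)$, and that $\mu$ kills the monomials of degree $2n$ containing some $p_j$. We use the same word for maps defined on $F_\cV$.

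\subsection{Recollection on the case of a fixed disc}\label{sec:Disc}

The universal $W_g$-bundle $\pi' : E' \to B\Tor(W_g, D^{2n})$ has a section, given by the centre of the disc. Each $v \in H(g)$ extends uniquely to a class $v' \in H^n(E')$ which vanishes on this section, and the \emph{twisted Miller--Morita--Mumford classes} of \cite[Section 1.2]{KRW} are
\begin{equation}\label{eq:DiscClasses}
\pi'_!\bigl(c(T_{\pi'}E') \cdot v'_1 \cdots v'_r\bigr), \qquad c \in \cV.
\end{equation}
Write $\cL'_k \in \cV$ for the result of setting the $p_j$ with $4j \leq n$ to zero in $\cL_k$.

\begin{definition}
Let $R_D$ be the universal algebra with a normalised map $\kappa : F_\cV \to R_D$ such that, for all $x, y \in F_\cV$ of positive degree and all $k$,
\begin{equation}\label{eq:DiscRels}
\sum_i \kappa(x a_i)\,\kappa(a_i^\# y) = \kappa(xy), \qquad \sum_i \kappa(x a_i a_i^\#) = \kappa(xe), \qquad \kappa(\cL'_k) = 0.
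\end{equation}
\end{definition}

Thus $R_D$ is generated by the $\kappa(x)$ with $|x| > 2n$. The condition on $x$ and $y$ selects those instances of the first two relations in which every symbol is a generator, together with the instances of the first in which $x$ or $y$ lies in $H(g)$, which hold by linearity.

\begin{theorem}[Kupers--Randal-Williams]\label{thm:Disc}
If $2n \geq 6$, then sending $\kappa(c v_1 \cdots v_r)$ to the class \eqref{eq:DiscClasses} defines a map of algebras $R_D \to H^*(B\Tor(W_g, D^{2n}))$ which is an isomorphism in a range of degrees tending to infinity with $g$.
\end{theorem}

This combines \cite[Theorem A]{KRW}, which presents the maximal algebraic subrepresentation of the target, with \cite[Theorem A]{KRWAlg}, which says that the target is algebraic. (For explicit ranges see the corrigendum \cite{KRWCorr}; we shall not need them.)

\subsection{The modified classes}\label{sec:Modified}

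Let $\pi : E \to X$ be a $W_g$-bundle with structure group $\Tor^+(W_g)$ and connected base, and write $e \in H^{2n}(E)$ for the Euler class of its vertical tangent bundle $T_\pi E$. We regard $H^*(E)$ as an $H^*(X)$-algebra by $\pi^*$. Since $\pi_!(e) = \chi$, the map $\tfrac{1}{\chi}\pi_!(e \cdot -)$ is a left inverse to $\pi^*$. Hence the last map in the exact sequence
$$0 \lra H^n(X) \overset{\pi^*}\lra H^n(E) \lra H(g) \lra H^{n+1}(X) \overset{\pi^*}\lra H^{n+1}(E)$$
of the Serre spectral sequence is injective, and each $v \in H(g)$ has a unique extension $\bar{v} \in H^n(E)$ with $\pi_!(e \bar{v}) = 0$. (This is the value on $v$ of the class called $\bar{\varepsilon}$ in \cite{RW}.) Together with $c \mapsto c(T_\pi E)$ this defines a map of algebras $F \to H^*(E)$, written $x \mapsto \bar{x}$. The modified classes are the values of the normalised map $x \mapsto \pi_!(\bar{x})$, that is,
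$$\bk_c(v_1 \otimes \cdots \otimes v_r) := \pi_!\bigl(c(T_\pi E) \cdot \bar{v}_1 \cdots \bar{v}_r\bigr).$$
By uniqueness of $\bar{v}$ they are natural in the bundle, and for the universal bundle they are $G'_g$-equivariant.

\begin{lemma}\label{lem:Expansion}
Let $\bar{u} := \tfrac{1}{\chi} e - \tfrac{1}{2\chi^2}\pi_!(e^2) \in H^{2n}(E)$. For all $z \in H^*(E)$ we have
\begin{align}
z &= \pi_!(z\bar{u}) + \sum_i \pi_!(z \bar{a}_i)\, \bar{a}_i^\# + \pi_!(z)\, \bar{u}, \label{eq:TopExp}\\
e &= 2\bar{u} + \sum_i \bar{a}_i \bar{a}_i^\#. \label{eq:TopEuler}
\end{align}
\end{lemma}

\begin{proof}
By the Leray--Hirsch theorem $1$, the $\bar{a}_i^\#$, and $\bar{u}$ form an $H^*(X)$-basis of $H^*(E)$. Both sides of \eqref{eq:TopExp} are $H^*(X)$-linear in $z$, and they agree on this basis because
$$\pi_!(1) = \pi_!(\bar{v}) = \pi_!(\bar{u}\bar{v}) = \pi_!(\bar{u}^2) = 0, \qquad \pi_!(\bar{u}) = 1, \qquad \pi_!(\bar{a}_j^\# \bar{a}_i) = \delta_{ij}.$$

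Now consider the bundle $\pr_1 : E \times_X E \to E$, whose classes $\bar{v}$ and $\bar{u}$ are pulled back along $\pr_2$. The diagonal $\Delta$ is a section with normal bundle $T_\pi E$, whose Thom class gives a class $\Delta_!(1)$ with $(\pr_1)_!(\Delta_!(1) \cdot \pr_2^* y) = y$ and $\Delta^*\Delta_!(1) = e$. For this bundle and this class, \eqref{eq:TopExp} reads
$$\Delta_!(1) = \pr_1^*\bar{u} + \sum_i \pr_1^*\bar{a}_i \cdot \pr_2^*\bar{a}_i^\# + \pr_2^*\bar{u}.$$
Applying $\Delta^*$ gives \eqref{eq:TopEuler}.
\end{proof}

\subsection{Rewriting the relations}\label{sec:Rewrite}

Given any normalised map $\mu : F \to A$, let $\tau : A \otimes F \to A$ be its $A$-linear extension, and put
$$u := \tfrac{1}{\chi} e - \tfrac{1}{2\chi^2}\mu(e^2) \in A \otimes F.$$
Then $\tau(xu) = \tfrac{1}{\chi}\mu(ex) - \tfrac{1}{2\chi^2}\mu(e^2)\mu(x)$ for $x \in F$. Substituting this shows that relations (iii) and (iv) for $\mu$ are respectively the equations
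\begin{align}
\tau(xy) &= \tau(xu)\,\tau(y) + \sum_i \tau(x a_i)\,\tau(a_i^\# y) + \tau(x)\,\tau(uy), \label{eq:iii}\\
\tau(xe) &= 2\tau(xu) + \sum_i \tau(x a_i a_i^\#), \label{eq:iv}
\end{align}
for all $x, y \in F$.

Let $R$ be the algebra presented in Theorem \ref{thm:A}: the universal algebra with a normalised map $\bk : F \to R$ satisfying (ii)--(v).

\begin{proposition}\label{prop:phi}
There is a map of algebras $\phi : R \to H^*(X)$ with $\phi(\bk(x)) = \pi_!(\bar{x})$.
\end{proposition}

\begin{proof}
Relation (ii) is the definition of $\bar{v}$. For \eqref{eq:iii}, take $z = \bar{x}$ in \eqref{eq:TopExp}, multiply on the right by $\bar{y}$, and apply $\pi_!$. For \eqref{eq:iv}, multiply \eqref{eq:TopEuler} by $\bar{x}$ and apply $\pi_!$. Finally, the family signature theorem \cite{Atiyah} says that the $\pi_!(\cL_k(T_\pi E))$ are characteristic classes of the flat bundle of middle cohomology groups with its intersection form. Here that flat bundle is trivial and has signature zero, which gives (v).
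\end{proof}

\section{An algebraic model for the total space}\label{sec:Model}

From now on $\pi : E \to X$ is the universal bundle over $X = B\Tor^+(W_g)$, and $\tau$ and $u$ are formed from $\bk : F \to R$.

\subsection{The model}

\begin{definition}
Let $S := (R \otimes F)/J$, where
$$J := \{z \in R \otimes F \mid \tau(zy) = 0 \text{ for all } y \in R \otimes F\}.$$
\end{definition}

By its definition $J$ is a homogeneous ideal on which $\tau$ vanishes. So $S$ is an algebra over both $R$ and $\cW$, with an $R$-linear map $\tau : S \to R$.

\begin{lemma}\label{lem:Model}
For all $z \in S$ we have
\begin{align}
z &= \tau(zu) + \sum_i \tau(z a_i)\, a_i^\# + \tau(z)\, u, \label{eq:Exp}\\
e &= 2u + \sum_i a_i a_i^\#. \label{eq:Euler}
\end{align}
Moreover, $b \otimes x \mapsto \phi(b) \cdot \bar{x}$ induces a map of $\cW$-algebras $\psi : S \to H^*(E)$, and $\pi_! \psi = \phi\tau$.
\end{lemma}

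\begin{proof}
By $R$-linearity, membership of $J$ can be tested against $y \in F$. Thus \eqref{eq:iii} says that the two sides of \eqref{eq:Exp} differ by an element of $J$ when $z \in F$, and the general case follows as both sides are $R$-linear in $z$. In the same way \eqref{eq:iv} gives \eqref{eq:Euler}.

The given formula defines a map of $\cW$-algebras $\psi : R \otimes F \to H^*(E)$ with $\pi_!\psi = \phi\tau$ and $\psi(u) = \bar{u}$. If $z \in J$ then the coefficients of $\psi(z)$ in \eqref{eq:TopExp} are $\phi\tau(zu)$, $\phi\tau(za_i)$ and $\phi\tau(z)$, which are all zero. So $\psi$ descends to $S$.
\end{proof}

\subsection{Fixing a disc}

Fixing a disc amounts to choosing a framed point in the fibre. This kills the tangential classes at that point, and gives the bundle a section. We imitate it by setting
$$Q := S/(e, p_1, \ldots, p_{n-1}) \qquad\text{and}\qquad T := Q \otimes_R S.$$
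There is a $Q$-linear map $\tau : T \to Q$, obtained by extending scalars, and a map of $Q$-algebras
$$s : T \lra Q, \qquad q \otimes z \longmapsto q \cdot [z],$$
which plays the part of the section. We write $z$ for $1 \otimes z$ and $q$ for $q \otimes 1$. Equations \eqref{eq:Exp} and \eqref{eq:Euler} continue to hold in $T$, the first by $Q$-linearity, and $s(e) = s(p_j) = 0$.

Let $\iota : F \to T$ be the map of $\cW$-algebras given on $v \in H(g)$ by
$$\iota(v) := v - s(v).$$
Then $s\iota$ vanishes on the generators of $F$, and so on all elements of positive degree. The analogue of the class dual to the section is
$$\delta := u + \sum_i a_i\, s(a_i^\#) + s(u) = u + \sum_i s(a_i)\, a_i^\# + s(u) \in T.$$
The two sums agree because the tensor $\sum_i a_i \otimes a_i^\#$ and the product of elements of degree $n$ are both $(-1)^n$-symmetric.

\begin{lemma}\label{lem:Recentre}
The following hold in $T$.
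\begin{enumerate}[(a)]
\item $\tau(z\delta) = s(z)$ for all $z$.
\item $\sum_i \iota(a_i)\,\iota(a_i^\#) = e - 2\delta$.
\item If $s(z) = 0$ then $z = \sum_i \tau(z\,\iota(a_i))\,\iota(a_i^\#) + \tau(z)\,\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying $s$ to \eqref{eq:Exp} gives (a). For (b), multiply out and use \eqref{eq:Euler} and $s(e) = 0$:
$$\sum_i \iota(a_i)\,\iota(a_i^\#) = (e - 2u) - 2\sum_i s(a_i)\, a_i^\# + s(e - 2u) = e - 2\delta.$$
Applying $s$ to (b) shows that $s(\delta) = 0$, so
$$\delta = \delta - s(\delta) = u - s(u) + \sum_i s(a_i)\,\iota(a_i^\#).$$
If $s(z) = 0$, then subtracting from \eqref{eq:Exp} its image under $s$ gives
$$z = \sum_i \tau(z a_i)\,\iota(a_i^\#) + \tau(z)\,(u - s(u)).$$
Substituting $\tau(z a_i) = \tau(z\,\iota(a_i)) + \tau(z)\,s(a_i)$ turns this into (c).
\end{proof}

\begin{proposition}\label{prop:Onto}
There is a surjective map of algebras $\alpha : R_D \to Q$ with $\alpha(\kappa(x)) = \tau(\iota(x))$.
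\end{proposition}

\begin{proof}
The map $\tau\iota : F_\cV \to Q$ is normalised: it agrees with $\tau$ on $\cV$, and $\tau(\iota(v)\iota(w)) = \tau(vw)$ because $\tau$ kills $1$ and $H(g)$.

We check the relations \eqref{eq:DiscRels} using Lemma \ref{lem:Recentre}. Let $x, y \in F_\cV$ have positive degree, so that $s$ kills $\iota(x)$ and $\iota(y)$. For the first relation, take $z = \iota(x)$ in (c), multiply on the right by $\iota(y)$, and apply $\tau$. For the second, multiply (b) by $\iota(x)$ and apply $\tau$. In both cases the term containing $\delta$ vanishes by (a). For the third, suppose that $4j \leq n$. Then $\tau(p_j) = \tau(p_j a_i) = 0$ as $\bk$ is normalised, so (c) shows that $p_j = 0$ in $T$. Hence $\tau(\cL'_k) = \tau(\cL_k)$, which is zero by (v).

Thus $\alpha$ is defined. Its image contains $\tau(\iota(x))$ for every $x \in F$, since we have just seen that $\iota$ kills the monomials outside $F_\cV$. It also contains $s(v)$ for every $v \in H(g)$, because by (ii)
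$$\tau(e\,\iota(v)) = \tau(ev) - \chi\, s(v) = -\chi\, s(v).$$
Writing $v_j = \iota(v_j) + s(v_j)$ and multiplying out, we see that it contains every $\tau(c v_1 \cdots v_r)$, and so contains the image of $R$ in $Q$. But $Q$ is a quotient of $R \otimes F$ in which $e$ and the $p_j$ vanish, so it is generated by the image of $R$ and the $s(v)$.
\end{proof}

\section{Cohomology of Torelli groups}\label{sec:Torelli}

Let $f : P \to E$ be the oriented frame bundle of $T_\pi E$, so that there is a homotopy fibre sequence
\begin{equation}\label{eq:Frames}
P \overset{f}\lra E \lra B\SO(2n).
\end{equation}
The group $\Tor^+(W_g)$ contains the identity component of $\Diff^+(W_g)$, so it acts transitively on the points and on the oriented frames of $W_g$. The stabiliser of a frame is homotopy equivalent to its subgroup $\Tor(W_g, D^{2n})$. Therefore
$$E \simeq B\Tor^+(W_g, *) \qquad\text{and}\qquad P \simeq B\Tor(W_g, D^{2n}),$$
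and the bundle $\pi'$ of Section \ref{sec:Disc} is $\pr_1 : P \times_X E \to P$, with section $(\mathrm{id}, f)$. As $f^*T_\pi E$ is trivial, $f^*\psi$ induces a map of algebras $\beta : Q \to H^*(P)$.

\begin{lemma}\label{lem:Composite}
The composite $\beta\alpha : R_D \to H^*(P)$ sends $\kappa(c v_1 \cdots v_r)$ to the class \eqref{eq:DiscClasses}.
\end{lemma}

\begin{proof}
Define a map of algebras $\Psi : T \to H^*(P \times_X E)$ by $\Psi(q \otimes z) = \pr_1^*\beta(q) \cdot \pr_2^*\psi(z)$. Naturality of fibre integration and $\pi_!\psi = \phi\tau$ give $(\pr_1)_!\Psi = \beta\tau$, so $\beta\alpha(\kappa(x)) = (\pr_1)_!\Psi(\iota(x))$. Now $\Psi$ sends $c \in \cV$ to the corresponding class of the vertical tangent bundle. It sends $\iota(v)$ to $\pr_2^*\bar{v} - \pr_1^*f^*\bar{v}$, which extends $v$ and vanishes on the section, and so is $v'$.
\end{proof}

\begin{theorem}\label{thm:Transfer}
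Let $n \geq 1$ and $g \geq 2$, and suppose that the map $R_D \to H^*(B\Tor(W_g, D^{2n}))$ given by the classes \eqref{eq:DiscClasses} is an isomorphism in degrees $\leq N$. Then so are
$$\psi : S \lra H^*(B\Tor^+(W_g, *)) \qquad\text{and}\qquad \phi : R \lra H^*(B\Tor^+(W_g)).$$
\end{theorem}

\begin{proof}
By Lemma \ref{lem:Composite} the map $\beta\alpha$ is an isomorphism in degrees $\leq N$. As $\alpha$ is surjective, the same is true of $\beta$.

Choose a graded linear section $\rho : Q \to S$ of the quotient map, and consider
$$\cW \otimes Q \overset{m}\lra S \overset{\psi}\lra H^*(E), \qquad m(c \otimes q) = c \cdot \rho(q).$$
Since $S = \rho(Q) + \cW^{>0} \cdot S$, induction on degree shows that $m$ is surjective. Since $f^*\psi\rho = \beta$, the map $\psi\rho$ takes a basis of $Q^{\leq N}$ to classes on $E$ which restrict to a basis of $H^{\leq N}(P)$. The Leray--Hirsch argument for \eqref{eq:Frames} now shows that $\psi m$ is an isomorphism in degrees $\leq N$. Indeed, the Serre spectral sequence has second page $\cW \otimes H^*(P)$, its rows of height $\leq N$ consist of permanent cycles, and every differential entering or leaving total degree $\leq N$ starts in one of those rows. As $m$ is surjective, it follows that $\psi$ is an isomorphism in degrees $\leq N$.

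Finally, the diagram
\begin{equation*}
\begin{tikzcd}[column sep=huge]
R \rar \dar{\phi} & S \rar{\frac{1}{\chi}\tau(e \cdot -)} \dar{\psi} & R \dar{\phi}\\
H^*(X) \rar{\pi^*} & H^*(E) \rar{\frac{1}{\chi}\pi_!(e \cdot -)} & H^*(X)
\end{tikzcd}
\end{equation*}
commutes, and both rows compose to the identity. So in each degree $\leq N$ the map $\phi$ is a retract of an isomorphism, and hence is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $2n \geq 6$ then, by Theorem \ref{thm:Disc}, the hypothesis of Theorem \ref{thm:Transfer} holds with $N$ tending to infinity with $g$.
\end{proof}

\begin{remark}
Theorem \ref{thm:Transfer} also gives a presentation of $H^*(B\Tor^+(W_g, *))$ in the same range. The right-hand side of \eqref{eq:Exp}, formed in $R \otimes F$, is $R$-linear in $z$ and vanishes for $z \in J$. So $S$ is exactly the quotient of $R \otimes F$ by the relations \eqref{eq:Exp} for $z \in F$.
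\end{remark}

\section{The case $2n=2$}\label{sec:Surfaces}

For surfaces the results of \cite{KRW} and \cite{RW} describe only the algebraic part of the cohomology of the Torelli group, and assume that this cohomology is finite-dimensional in a range. In a recent preprint Gaifullin proves both finite-dimensionality and algebraicity. Using \cite{KRW, KRWCorr} he concludes that $R_D \to H^*(B\Tor(W_g, D^2))$ is an isomorphism in degrees $\leq \tfrac{g-4}{4}$ \cite[Theorem C]{Gaifullin}. He remarks that presentations for closed and punctured surfaces can be obtained using \cite{RW}. Granting his theorem, which plays no part in the proof of Theorem \ref{thm:A}, they follow at once from Theorem \ref{thm:Transfer}.

\begin{corollary}
If $2n=2$ then $\phi : R \to H^*(B\Tor^+(W_g))$ and $\psi : S \to H^*(B\Tor^+(W_g, *))$ are isomorphisms in degrees $\leq \tfrac{g-4}{4}$. \qed
\end{corollary}

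\end{document}
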